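# A short proof of the classification of holomorphic retracts of Lie balls and of the tetrablock

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Zwonek proved that every two-dimensional holomorphic retract of the Lie ball $L_3$ is the image of $L_2\times\{0\}$ under an automorphism. We prove this in two short steps, using the Schwarz lemma and one elementary inequality. A further short argument gives their recent classification for all $L_n$, without the classification of bounded symmetric domains. The same method gives an elementary proof of their theorem on the tetrablock.

## 1. Introduction

A *retract* of a domain $D\subset\mathbb C^n$ is the image of a holomorphic map $R:D\to D$ with $R\circ R=R$. Write $\mathbb D$ for the unit disc. A *complex geodesic* is a holomorphic map $f:\mathbb D\to D$ that has a holomorphic left inverse $D\to\mathbb D$. We use the same name for its image.

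Let $z\cdot w=\sum z_jw_j$ and $\langle z,w\rangle=z\cdot\bar w$, and let $|z|$ be the Euclidean norm. The Lie ball is
$$L_n=\{z\in\mathbb C^n:\ |z|<1,\ \ 2|z|^2-|z\cdot z|^2<1\}.$$
Our main purpose is to give a simple proof of the following theorem.

**Theorem A** (Ghosh–Zwonek [GZ1]). *Let $M$ be a retract of $L_3$. If $\dim M=2$, then $M=\Phi(L_2\times\{0\})$ for an automorphism $\Phi$ of $L_3$. Otherwise $M$ is a point, a complex geodesic, or $L_3$.*

The same authors recently extended it to all dimensions.

**Theorem B** (Ghosh–Zwonek [GZ2]). *Up to automorphisms, the retracts of $L_n$ of dimension $k\ge2$ are $L_k\times\{0\}$ and, when $2k\le n$, the ball*
$$B_k=\{\tfrac12(\zeta_1,i\zeta_1,\dots,\zeta_k,i\zeta_k,0,\dots,0):\ \zeta\in\mathbb C^k,\ |\zeta|<1\}.$$

The second main result of [GZ1] describes the retracts of the tetrablock. It is Theorem C in Section 5.

**Previous proofs.** The proof of Theorem A in [GZ1] reduces the problem to linear retracts, using a comparison theorem for retracts and a Shilov boundary argument. It then restricts the projection to a bidisc, uses the description of the retractions of the bidisc, and splits into two cases. One case is excluded by a quartic inequality. Dimension one is handled by Lempert's theorem.

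The proof of Theorem B in [GZ2] first shows that a retract is a bounded symmetric domain of rank at most two. It then goes through É. Cartan's list and determines the possible embeddings by computations with the parallelogram law. It uses Theorem A as the base of an induction.

**What is new.** The three theorems are due to Ghosh and Zwonek. The contribution here is their proofs.

- Theorem A is proved in Section 3. The key observation is that one nonzero real vector in $T_0M$ forces $T_0M$ to be spanned by real vectors, and that a complex plane in $\mathbb C^3$ always contains such a vector. The two-dimensional case needs no case distinction and no result on retracts of other domains. Lempert's theorem is not used anywhere.
- Theorem B is proved in Section 4, with no structure theory of symmetric domains or Jordan triples.
- Theorem C is proved in Section 5. The proof in [GZ1] uses the Lempert theorem for the tetrablock [EKZ], the description of all geodesics through the origin [EZ], and a uniqueness theorem for left inverses [KZ]. We replace all three by one explicit family of discs.

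We also exhibit a two-dimensional retract of the tetrablock that omits the royal variety. Its existence is left open in the arXiv version of [GZ1].

**Borrowed ideas.** Step 1 in Section 3 adapts the classical proof that a unital contraction on an operator system preserves self-adjointness (see [P, Ch. 2]). Step 2 is the usual argument for fixed points in the Euclidean ball [R, §8.2]. Studying a retraction through its derivative is standard; see [BM, GZ1].

## 2. Preliminaries

**The Lie norm.** We use two classical facts about $L_n$ (see [H, L]). Its automorphism group is transitive, and it is the open unit ball of the norm given, for $z=x+iy$ with $x,y\in\mathbb R^n$, by
$$\|z\|^2=|z|^2+\sqrt{|z|^4-|z\cdot z|^2}=|z|^2+2\Big(\sum_{j<m}(x_jy_m-x_my_j)^2\Big)^{1/2}.\tag{1}$$
Real orthogonal maps, which we call *rotations*, preserve this norm. Clearly $|z|\le\|z\|$, with equality for real $z$. Since $|z_1\pm iz_m|^2=|z_1|^2+|z_m|^2\mp2(x_1y_m-x_my_1)$, formula (1) gives
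$$|z_1\pm iz_m|^2+\sum_{j\ne1,m}|z_j|^2\le\|z\|^2\qquad(2\le m\le n).\tag{2}$$

**Retracts are manifolds.** Let $R$ be a retraction of a domain $D$ onto $M$. Then $M$ is connected, and it is closed in $D$ because it is the fixed point set of $R$. Place the origin at any point of $M$ and put
$$P=R'(0),\qquad V=P(\mathbb C^n).$$
Then $P^2=P$. Following H. Cartan [C], set $\varphi=P\circ R+(I-P)\circ(\mathrm{id}-R)$. We have $\varphi'(0)=I$ and $\varphi\circ R=P\circ\varphi$, so in the local chart $\varphi$ the map $R$ becomes $P$. Hence $M$ is a complex submanifold and $T_0M=V$.

We shall often use the following fact, which holds because the smaller set is open and closed in the larger.

**(N)** *If two closed connected complex submanifolds of $D$ have the same dimension and one contains the other, they are equal.*

In particular, a retract of full dimension is $D$. A retract of dimension zero is a point.

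## 3. Proof of Theorem A

Let $R$ be a retraction of $L_n$ onto $M$, with $k=\dim M\ge1$. By transitivity we may assume $0\in M$. For $\|v\|=1$, the Schwarz lemma shows that the holomorphic map $g_v(\lambda)=R(\lambda v)/\lambda$ satisfies
$$\|g_v(\lambda)\|\le1\quad(\lambda\in\mathbb D),\qquad g_v(0)=Pv.\tag{3}$$
In particular $\|Pz\|\le\|z\|$ for all $z$.

**Proposition.** *If $V$ contains a nonzero real vector, then $M=L_k\times\{0\}$ after a rotation.*

*Proof.* **Step 1: $V$ is spanned by real vectors.** Rotate so that $e_1\in V$. Fix $j\ge2$ and put $p=Pe_j$. For $m\ge2$ and all real $t$, inequality (2) gives
$$1+t\operatorname{Re}(p_1\pm ip_m)\le\|e_1+tp\|=\|P(e_1+te_j)\|\le\|e_1+te_j\|=\sqrt{1+t^2}.$$
Letting $t\to0$ from both sides, we get $\operatorname{Re}(p_1\pm ip_m)=0$ for both signs. So $p_m$ is real for every $m\ge2$. Thus each $Pe_j$ is a real vector plus a multiple of $e_1\in V$, and $V$ is spanned by real vectors. After another rotation, $V=\mathbb C^k\times\{0\}$.

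**Step 2: $R$ fixes $V\cap L_n$.** Let $v\in V$ be a real unit vector. By (3), $|g_v|\le1$ and $g_v(0)=v$. The maximum principle gives $\langle g_v,v\rangle\equiv1$, and hence $g_v\equiv v$. So $R$ fixes every real point of $V\cap L_n=L_k\times\{0\}$. By the identity theorem it fixes all of $L_k\times\{0\}$. Now (N) gives $M=L_k\times\{0\}$. ∎

*Proof of Theorem A.* Suppose $n=3$ and $k=2$. The subspaces $V$ and $\mathbb R^3$ of $\mathbb C^3$ have real dimensions $4$ and $3$. Since $4+3>6$, they share a nonzero vector, and the Proposition applies.

Suppose $k=1$, with $n$ arbitrary. Write $Pz=\ell(z)v$, where $\|v\|=1$ and $\ell$ is linear. Then $\ell(v)=1$ and $\ell(L_n)\subset\mathbb D$. The disc $f(\lambda)=R(\lambda v)$ satisfies $\ell\circ f=\mathrm{id}$ by the Schwarz lemma, so it is a complex geodesic. Its image lies in $M$ and is itself a retract, by means of $f\circ\ell$. Hence $M=f(\mathbb D)$ by (N). ∎

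## 4. Proof of Theorem B

Keep the notation of Section 3 and let $k\ge2$. By the Proposition, we may assume that $V$ contains no nonzero real vector. Let $W$ be the range of the Hermitian adjoint $P^*$. Then $\dim W=k$ and
$$\langle Pz,w\rangle=\langle z,w\rangle\qquad(z\in\mathbb C^n,\ w\in W).$$

Consider any complex line through $0$ in $W$. It is spanned by a vector $w$ with $w\cdot w\ge0$. This condition says that $\operatorname{Re}w\perp\operatorname{Im}w$ and $|\operatorname{Re}w|\ge|\operatorname{Im}w|$. After scaling and rotating, we may therefore write $w=e_1+ise_2$ with $0\le s\le1$.

The vector $p=Pe_1$ satisfies $\|p\|\le1$ and
$$1=\langle p,w\rangle=\tfrac{1+s}2(p_1-ip_2)+\tfrac{1-s}2(p_1+ip_2).$$
If $s<1$, then (2) forces first $p_1\pm ip_2=1$ and then $p=e_1$. This puts a nonzero real vector in $V$, contrary to our assumption. So $s=1$, that is, $w\cdot w=0$.

Now $v=w/2$ has $\|v\|=1$. Write $g=g_v$. By (2) and (3), the function $\langle g,w\rangle=g_1-ig_2$ has modulus at most $1$. Its value at $0$ is $\langle Pv,w\rangle=\langle v,w\rangle=1$, so it is identically $1$. Then (2) gives $g_j\equiv0$ for $j\ge3$. Hence $g(\lambda)-v$ is always a multiple of $e_1-ie_2=\bar w$.

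The line was arbitrary, and rotations commute with complex conjugation. We have therefore shown that
$$(R(z)-z)\wedge\bar z=0\qquad(z\in W\cap L_n).$$
For $u\in W$, replace $z$ by $z+\zeta u$ and apply $\partial/\partial\bar\zeta$ at $\zeta=0$. This gives $(R(z)-z)\wedge\bar u=0$ for every $u\in W$. Since $\dim W\ge2$, it follows that $R(z)=z$. (This step is an interior counterpart of [GZ2, Lemma 4.1].) By (N), $M=W\cap L_n$.

We have seen that $w\cdot w=0$ on $W$, so by polarization $z\cdot w=0$ for all $z,w\in W$. Choose an orthogonal basis $a_j+ib_j$ of $W$ consisting of vectors of length $\sqrt2$, with $a_j,b_j$ real. Then $a_1,b_1,\dots,a_k,b_k$ are orthonormal. So $2k\le n$, and a rotation carries $M$ onto $B_k$.

Conversely, both models are retracts under orthogonal projection. For $L_k\times\{0\}$ this is clear from (1). If $\pi$ is the orthogonal projection onto the span $W$ of $B_k$, then
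$$\|\pi z\|=\sqrt2\,|\pi z|=\max\{|\langle z,w\rangle|:w\in W,\ |w|=\sqrt2\}\le\|z\|.$$
The last inequality follows from (2), because each such $w$ is a rotation of $e_1+ie_2$. ∎

## 5. The tetrablock

Let $\mathcal S$ be the set of symmetric complex $2\times2$ matrices of operator norm less than $1$. It is the image of $L_3$ under the linear isomorphism
$$z\mapsto\begin{pmatrix}z_1+iz_2&z_3\\ z_3&-z_1+iz_2\end{pmatrix}.$$
The *tetrablock* is $\mathbb E=\Lambda(\mathcal S)$, where $\Lambda(A)=(a_{11},a_{22},\det A)$.

Put $q(x)=x_1x_2-x_3$, so that $q(\Lambda(A))=a_{12}^2$. Thus $\Lambda(A)$ determines a symmetric matrix $A$ up to the sign of $a_{12}$, and this sign does not affect the norm. The critical set $\mathcal J$ of $\Lambda$ consists of the diagonal matrices in $\mathcal S$. Define
$$\mathcal R=\mathbb E\cap\{q=0\}=\{(a,b,ab):a,b\in\mathbb D\},$$
$$\mathcal G=\mathbb E\cap\{x_1=x_2\}=\{(\tfrac{a+b}2,\tfrac{a+b}2,ab):a,b\in\mathbb D\}.$$
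The last equality holds because a symmetric matrix with $a_{11}=a_{22}$ is normal, with eigenvalues $a_{11}\pm a_{12}$. The set $\mathcal R$ is the *royal variety*, and $\mathcal G$ is a copy of the symmetrized bidisc.

**Theorem C** (Ghosh–Zwonek [GZ1]). *A two-dimensional retract of $\mathbb E$ has one of the following forms:*

1. *$\Lambda(N)$, where $N$ is a two-dimensional retract of $\mathcal S$ disjoint from $\mathcal J$;*
2. *$\Phi(\mathcal R)$ or $\Phi(\mathcal G)$, where $\Phi$ is an automorphism of $\mathbb E$.*

*Every other retract is a point, a complex geodesic, or $\mathbb E$.*

The division into cases and the lifting argument below follow [GZ1].

### 5.1. Elementary facts

The maps $x\mapsto(\eta x_1,\omega x_2,\eta\omega x_3)$ with $|\eta|=|\omega|=1$, together with the swap $x_1\leftrightarrow x_2$, generate a group of linear automorphisms of $\mathbb E$. We call its elements *symmetries*. The only result about $\mathbb E$ that we quote is that every point of $\mathcal R$ can be moved to $0$ by an automorphism [AWY, Y]. These automorphisms are induced by the matrix Möbius maps of $\mathcal S$ with diagonal parameter.

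We also need two facts from [AWY], whose proofs we include. First, a $2\times2$ matrix has norm less than $1$ exactly when $|\det A|<1$ and $\det(I-A^*A)>0$. So $x\in\mathbb E$ if and only if $|x_3|<1$ and
$$\Delta(x):=1-|x_1|^2-|x_2|^2-2|q(x)|+|x_3|^2>0.$$
Second, for $|\omega|=1$ the function
$$\Psi_\omega(x)=\frac{x_1-\omega x_3}{1-\omega x_2}=x_1+\frac{\omega q(x)}{1-\omega x_2}\tag{4}$$
maps $\mathbb E$ into $\mathbb D$. Indeed, if $x=\Lambda(A)$ and $y=a_{12}/(1-\omega a_{22})$, then the strict contraction $A$ maps the vector $(1,\omega y)$ to $(\Psi_\omega(x),y)$.

For $|b|\le1$ and $0\le c\le1$, define
$$f_{b,c}(\lambda)=\frac{\lambda}{1-bc\lambda}\big(1-c,\ (1-c)b,\ b\lambda-c\big),\qquad\lambda\in\mathbb D.$$
These discs are among those considered in [EZ], and we check their properties directly. Put $u=b\lambda$ and $x=f_{b,c}(\lambda)$. Then $|x_3|\le|\lambda|$ and $q(x)=c\lambda(1-u)^2/(1-cu)^2$. Expanding gives
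$$|1-cu|^2\Delta(x)=c|1-u|^2(1-|\lambda|)^2+(1-c)(1-|\lambda|^2)(1-|u|^2)>0.$$
So $f_{b,c}$ maps $\mathbb D$ into $\mathbb E$. Moreover,
$$\Psi_1\circ f_{b,c}=\mathrm{id},\qquad f_{b,c}'(0)=(1-c,\ (1-c)b,\ -c).$$

Finally, we use a general observation about Taylor series.

**(Z)** *Let $h\not\equiv0$ be holomorphic on a connected complex manifold, and suppose that $h$ vanishes along a family of discs through one point. Then the lowest-order Taylor term of $h$ at that point is a nonzero homogeneous polynomial vanishing on their tangent vectors. In particular, on a surface only finitely many tangent directions can occur.*

### 5.2. Proof of Theorem C

Let $R$ be a retraction of $\mathbb E$ onto $M$, where $\dim M$ is $1$ or $2$.

**Retracts that miss $\mathcal R$.** The homotopy $(tx_1,tx_2,t^2x_3)$, $0\le t\le1$, contracts $\mathbb E$, so its retract $M$ is simply connected. Hence $q$ has a holomorphic square root on $M$. Taking this root as $a_{12}$ defines a holomorphic map $\iota:M\to\mathcal S\setminus\mathcal J$ with $\Lambda\circ\iota=\mathrm{id}$. Then $\iota\circ R\circ\Lambda$ retracts $\mathcal S$ onto $N=\iota(M)$, and $M=\Lambda(N)$.

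In dimension two this is form 1. In dimension one, $N$ is a disc by Theorem A. So there is a biholomorphism $f:\mathbb D\to M$, and $f^{-1}\circ R$ is a left inverse of $f$.

**Retracts that meet $\mathcal R$.** We may assume $0\in M$. Let $P$ and $V$ be as in Section 2, and put
$$\nu(X)=\max(|X_1|,|X_2|)+|X_3|.$$
Every $X$ with $\nu(X)=1$ equals some $f_{b,c}'(0)$ up to a symmetry. On the other hand, every holomorphic $\gamma:\mathbb D\to\mathbb E$ with $\gamma(0)=0$ satisfies $\nu(\gamma'(0))\le1$. This is the Schwarz lemma for the functions $\Psi_\omega\circ\gamma$, with and without the swap. Composing discs with $R$, we conclude that $\nu(PX)\le\nu(X)$ for all $X$.

The discs $\gamma_{b,c}=R\circ f_{b,c}$ lie in $M$. Since $\Psi_1'(0)X=X_1-X_3$, the equality case of the Schwarz lemma gives
$$\Psi_1\circ\gamma_{b,c}=\mathrm{id}\quad\text{whenever $P$ preserves the first and third coordinates of }f_{b,c}'(0).\tag{5}$$

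If $\dim M=1$, apply a symmetry so that $V$ is spanned by some $f_{b,c}'(0)$. Then $\gamma_{b,c}$ is a complex geodesic by (5), and its image is $M$ by (N).

Now let $\dim M=2$, and put $H=\mathbb C^2\times\{0\}$. Since $V\cap H\ne\{0\}$, after a symmetry $V$ contains a vector $v=(1,\tau,0)$ with $0\le\tau\le1$. We repeat the argument of Step 1. For $j\in\{1,2\}$, $p=Pe_j$ and real $t$,
$$1-t\operatorname{Im}p_1+|t||p_3|\le\nu(v+itp)\le\nu(v+ite_j)\le\sqrt{1+t^2}.$$
Adding the inequalities for $t$ and $-t$ and letting $t\to0$ gives $p_3=0$. Thus $P(H)\subset V\cap H$.

*The case $V=H$.* The disc $\gamma=\gamma_{b,0}$ has $\gamma'(0)=(1,b,0)$. By the Schwarz lemma and (5), $\gamma_1(\lambda)=\lambda=\Psi_1(\gamma(\lambda))$. So $q\circ\gamma=0$ by (4). This holds for all $|b|\le1$, so (Z) gives $q=0$ on $M$. Hence $M=\mathcal R$ by (N).

Suppose from now on that $V\ne H$, so that $P(H)=\mathbb Cv$. Since $P$ fixes a vector outside $H$, the third coordinate of $Pe_3$ is $1$. As $\nu(Pe_3)\le1$, this forces $Pe_3=e_3$. Therefore
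$$PX=(\alpha X_1+\beta X_2)v+X_3e_3,\qquad|\alpha|+|\beta|\le1=\alpha+\tau\beta.\tag{6}$$

*The case $\tau=1$.* The disc $\gamma=\gamma_{1,c}$ has $\gamma'(0)=(1-c,1-c,-c)$. The Schwarz lemma for $\Psi_1\circ\gamma$, with and without the swap, gives
$$\gamma_1-\gamma_3=\lambda(1-\gamma_2),\qquad\gamma_2-\gamma_3=\lambda(1-\gamma_1).$$
Subtracting, $(1-\lambda)(\gamma_1-\gamma_2)=0$. This holds for all $c\in[0,1]$, so (Z) gives $x_1=x_2$ on $M$. Hence $M=\mathcal G$ by (N).

*The case $\tau<1$ is impossible.* Here (6) forces $\beta=0$ and $\alpha=1$, so $P$ preserves the first and third coordinates of every vector. By (5), the function $\Psi_1\circ R-\Psi_1$ vanishes along all the discs $f_{b,c}$. Their tangent directions include $(1,b,-r)$ for all $|b|\le1$ and $r\ge0$. No nonzero homogeneous polynomial vanishes on all these vectors, so $\Psi_1\circ R=\Psi_1$ by (Z).

Conjugating $R$ by the symmetry $(x_1,\omega x_2,\omega x_3)$ keeps the stated property of $P$. So the same argument gives $\Psi_\omega\circ R=\Psi_\omega$ for all $|\omega|=1$. Comparing the coefficients of $1,\omega,\omega^2$ in (4), we see that $R$ preserves the functions $x_1$, $q$ and $qx_2$. These determine $x$ wherever $q\ne0$. Hence $R=\mathrm{id}$, contradicting $\dim M=2$. ∎

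### 5.3. Retracts of the first form exist

The Cayley transform $Z=i(I+A)(I-A)^{-1}$ maps $\mathcal S$ onto the Siegel half-space $\{Z=Z^T:\operatorname{Im}Z>0\}$. It commutes with changing the sign of the off-diagonal entries. Replacing both off-diagonal entries of $Z$ by $1$ is a holomorphic retraction of the half-space, and its image contains no diagonal matrix.

Transporting this map back to $\mathcal S$ gives a retraction $r$ onto a two-dimensional retract $N$ disjoint from $\mathcal J$. Since $r$ is even in $a_{12}$, we have $r=\rho\circ\Lambda$ for a holomorphic map $\rho:\mathbb E\to N$. Then $\Lambda\circ\rho$ retracts $\mathbb E$ onto the surface $\Lambda(N)$, which misses $\mathcal R$.

## References

[AWY] A. A. Abouhajar, M. C. White, N. J. Young, *A Schwarz lemma for a domain related to μ-synthesis*, J. Geom. Anal. 17 (2007); arXiv:0708.0637.

[BM] G. P. Balakumar, J. Mammen, *Exploring holomorphic retracts*, arXiv:2401.14700.

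[C] H. Cartan, *Sur les rétractions d'une variété*, C. R. Acad. Sci. Paris Sér. I 303 (1986), 715.

[EKZ] A. Edigarian, Ł. Kosiński, W. Zwonek, *The Lempert theorem and the tetrablock*, J. Geom. Anal. 23 (2013); arXiv:1006.4883.

[EZ] A. Edigarian, W. Zwonek, *Schwarz lemma for the tetrablock*, Bull. Lond. Math. Soc. 41 (2009), 506–514.

[GZ1] G. Ghosh, W. Zwonek, *Holomorphic retracts in the Lie ball and the tetrablock*, arXiv:2406.18396 (2024).

[GZ2] G. Ghosh, W. Zwonek, *Holomorphic retracts of Cartan domains of type IV*, arXiv:2612.15783 (2026).

[H] L. K. Hua, *Harmonic Analysis of Functions of Several Complex Variables in the Classical Domains*, Amer. Math. Soc., 1963.

[KZ] Ł. Kosiński, W. Zwonek, *Nevanlinna–Pick problem and uniqueness of left inverses in convex domains, symmetrized bidisc and tetrablock*, arXiv:1303.0482.

[L] O. Loos, *Bounded Symmetric Domains and Jordan Pairs*, lecture notes, University of California, Irvine, 1977.

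[P] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge University Press, 2002.

[R] W. Rudin, *Function Theory in the Unit Ball of $\mathbb C^n$*, Springer, 1980.

[Y] N. J. Young, *The automorphism group of the tetrablock*, J. Lond. Math. Soc. 77 (2008); arXiv:0708.0689.
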